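\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tO}{\tilde O}

\begin{document}
\title[Hasselmann's approximation for long times]{The time range of Hasselmann's diffusion approximation in averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider slow motions $X^\ve((n+1)\ve)=X^\ve(n\ve)+\ve B(X^\ve(n\ve),\xi(n))$ in $\bbR^d$ driven either by an exponentially mixing stationary process or by expanding maps which depend on the slow variable (the fully coupled case). We assume that the limiting covariance is nondegenerate and assume nothing about the dynamics of the averaged equation. We couple $X^\ve$ with Hasselmann's diffusion, whose drift receives an explicit correction of order $\ve$. For any $\kappa>0$ the two paths stay $\ve^{1-\kappa}$-close on $[0,T]$, with probability tending to one, whenever $T=o(\ve^{-1}\log(1/\ve))$. An example shows that this time range is exact. In particular, limit theorems for small noise diffusions on the time scale $1/\ve$ pass to these fast-slow systems. For bounded $T$ we obtain moment estimates which confirm, for expanding maps, a conjecture of Kifer on fully coupled averaging.
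\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $X^\ve$ be the slow motion in $\bbR^d$ given by
\begin{equation}\label{slow}
X^\ve((n+1)\ve)=X^\ve(n\ve)+\ve B(X^\ve(n\ve),\xi(n)),\qquad X^\ve(0)=x,
\end{equation}
and $X^\ve(t)=X^\ve([t/\ve]\ve)$. The fast motion $\xi$ is a mixing stationary process or an orbit of a chaotic map, which may itself depend on the slow variable. On bounded time intervals $X^\ve$ follows the solution of the averaged equation $d\bar X/dt=\bar B(\bar X)$. By a theorem going back to Khasminskii \cite{Kh1}, $\ve^{-1/2}(X^\ve-\bar X)$ converges weakly to the Gaussian process given by
\begin{equation}\label{gauss}
dG=\nabla\bar B(\bar X)G\,dt+\sigma(\bar X)\,dW,\qquad G(0)=0.
\end{equation}
Hasselmann \cite{Has}, for whom $\xi$ was the weather and $X^\ve$ the climate, proposed to model $X^\ve$ by the nonlinear equation
\begin{equation}\label{has0}
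dH_0^\ve=\bar B(H_0^\ve)\,dt+\sqrt\ve\,\sigma(H_0^\ve)\,dW,\qquad H^\ve_0(0)=x.
\end{equation}
Strong approximations of $X^\ve$ by $H_0^\ve$ were obtained in \cite{Ki03}, and in \cite{BK} for fully coupled fast diffusions. Kifer \cite{Ki} treated uncoupled fast motions generated by dynamical systems and proved that $E\sup_{t\le T}|X^\ve(t)-H_0^\ve(t)|^{2M}=O(\ve^{M+1/(270d)})$. In Remark 2.3 there he conjectured a version for fully coupled expanding or Axiom A maps.

These results concern a fixed $T$, and then, as noted in \cite{Ki}, $H^\ve_0$ is no more accurate than $\bar X+\sqrt\ve G$. The interest of a nonlinear equation lies in longer times (cf. \cite{Arn}), when noise decides on which side of a separatrix the system falls, or moves it across the level sets of a first integral. Arguments based on Gronwall's inequality stop at $T$ of order $\log(1/\ve)$.

The closest earlier work which goes further is by De Simoi, Liverani, Poquet and Volk \cite{DLPV}. For $d=1$ and expanding circle maps they iterate the local limit theorem of \cite{DL} and couple $X^\ve(t)$ with $H_0^\ve(t)$, within distance $\ve$, at a single time $t\le\ve^{-a}$ with $a<1/2$. On the time scale $1/\ve$ weak limit theorems are known when the averaged flow has a special structure: $\bar B=0$ in \cite{Kh2,Do,KM}, and flows with first integrals in \cite{BF,Yan}.

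In this paper we determine how long the diffusion approximation of the whole path remains valid when the averaged flow is arbitrary. The original equation (\ref{has0}) is valid for $T=o(1/\ve)$. After a correction of order $\ve$ in the drift it is valid for
\[
T=o\big(\ve^{-1}\log(1/\ve)\big),
\]
and in general it fails when $T\gg\ve^{-1}\log(1/\ve)$. The accuracy is $\ve^{1-\kappa}$ throughout, for any $\kappa>0$. The logarithm matters because it brings the diffusive time scale $1/\ve$ inside the range.

We cut time into blocks whose length is a small multiple of $\log(1/\ve)$. Inside a block the averaged flow magnifies errors only by a small power of $1/\ve$. At the ends of the blocks we make slightly blurred positions of the two processes coincide exactly, so no error is passed on. The cost is the squared Hellinger distance between the laws of the end points. The main estimate, Lemma \ref{ends}, says that this cost is $O(\ve)$ per block, although the block is long and the flow may stretch it strongly.

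Restarting a coupling by means of a local limit theorem is the idea of \cite{DLPV}. Inside the blocks we adapt the dyadic scheme of \cite{KMT}, with conditional quantile transformations as in \cite{Ei}. Smoothing by independent noise was used for strong approximations in \cite{Go}. The expansion in Lemma \ref{step} is of Lindeberg--Tikhomirov type (cf. \cite{Ti}), and Section \ref{coupled} uses a variant of Dolgopyat's standard pairs \cite{Do}.

Section \ref{sec2} contains the assumptions and the statements. In Section \ref{sec3} we estimate conditional densities, and in Section \ref{sec4} we construct the coupling for a general class of processes. Section \ref{sec5} shows that our slow motions and the diffusion belong to this class. Section \ref{sec6} gives the example.

\section{Preliminaries and main results}\label{sec2}
\subsection{Fast motions}
We assume that $B$ is smooth and bounded together with each of its derivatives. The letters $C,c>0$ and $\theta\in(0,1)$ denote constants which may change from line to line. We consider two setups, and in both of them $\hat B=B-\bar B$.

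\medskip\noindent{\bf(S) Stationary fast motion.} Here $\xi(n)$, $n\in\mathbb Z$, is a stationary sequence of integrable random vectors. There are $\sigma$-algebras $\cF_{k,l}$, increasing with the interval $[k,l]$, such that
\[
|P(U\cap V)-P(U)P(V)|\le C\theta^n,\qquad E|\xi(k)-E(\xi(k)|\cF_{k-n,k+n})|\le C\theta^n
\]
for all $k$, $n\ge0$, $U\in\cF_{-\infty,k}$ and $V\in\cF_{k+n,\infty}$. This includes H\"older observables of mixing Axiom A maps with Gibbs measures (see \cite[Section 2.1]{Ki}). We set $\bar B(x)=EB(x,\xi(0))$ and
\begin{equation}\label{A}
A(x)=\sum_{k\in\mathbb Z}E\,\hat B(x,\xi(0))\otimes\hat B(x,\xi(k)),\quad
b(x)=\sum_{k\ge1}E\,\nabla_x\hat B(x,\xi(k))\hat B(x,\xi(0)).
\end{equation}

\noindent{\bf(E) Fully coupled expanding fast motion.} Here
\[
\xi(n+1)=F_{X^\ve(n\ve)}\,\xi(n),
\]
where $F_x$, $x\in\bbR^d$, are maps of a closed connected Riemannian manifold with $|DF_xv|\ge\Lambda|v|$ for some $\Lambda>1$. Each derivative of $(x,y)\mapsto F_xy$ is bounded, and $\xi(0)$ has a fixed smooth positive density.

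Let $\cL_x$ be the transfer operator of $F_x$ and $\varrho_x$ its invariant density. Set $\cR_xf=\sum_{n\ge0}\cL_x^nf$ when $\int f=0$. We use the standard facts (see \cite{Bal} and \cite[Section 8]{GL}) that for each $k\ge1$, uniformly in $x$,
\begin{equation}\label{gap}
\Big\|\cL_x^nf-\varrho_x\int f\Big\|_{C^k}\le C\theta^n\|f\|_{C^k},\qquad\|(\partial_x^j\cL_x)f\|_{C^k}\le C\|f\|_{C^{k+j}},
\end{equation}
and that $\varrho_x$ and $\cR_xf$, for smooth $f$, are smooth in $x$ with bounded derivatives.

Set $\bar B(x)=\int B(x,\cdot)\varrho_x$, and define $A(x)$ by (\ref{A}) for the stationary process generated by $F_x$ and $\varrho_x$. Omitting $x$ and writing $\partial_a=\partial/\partial x_a$, put
\begin{equation}\label{bE}
\begin{gathered}
\tau_a=\cL\cR(\hat B_a\varrho),\qquad\varrho^{(1)}=\cR\sum_{a=1}^d\big((\partial_a\cL)\tau_a-\bar B_a\partial_a\varrho\big),\\
b=\int\Big(\hat B\varrho^{(1)}+\sum_{a=1}^d\tau_a\partial_a\hat B\Big).
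\end{gathered}
\end{equation}
This agrees with (\ref{A}) when $F_x$ does not depend on $x$.

\subsection{Main results}
In both setups $\bar B$, $A$ and $b$ are bounded with all their derivatives. We assume that
\begin{equation}\label{ell}
A(x)\ge cI\quad\text{for all }x\in\bbR^d,
\end{equation}
and set $\sigma=A^{1/2}$. The corrected Hasselmann diffusion is the solution of
\begin{equation}\label{has}
dH^\ve=\Big(\bar B+\ve b-\frac\ve2(\nabla\bar B)\bar B\Big)(H^\ve)\,dt+\sqrt\ve\,\sigma(H^\ve)\,dW,\qquad H^\ve(0)=x.
\end{equation}

\begin{theorem}\label{main}
Assume (S) or (E), and (\ref{ell}). For each $\kappa>0$ there are $C,\ve_0>0$ with the following property. For all $\ve\le\ve_0$, $T>0$ and $x\in\bbR^d$ the fast motion can be redefined, with the same distribution, on a probability space carrying a Brownian motion $W$ so that
\begin{equation}\label{mainest}
P\Big\{\sup_{0\le t\le T}|X^\ve(t)-H^\ve(t)|>\ve^{1-\kappa}\Big\}\le C\sqrt{\frac{\ve T}{\log(1/\ve)}}+\ve^{\frac12-\kappa}.
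\end{equation}
The same holds for $H_0^\ve$ with $C\sqrt{\ve T}$ as the first term on the right.
\end{theorem}

An accuracy $o(\ve)$ is impossible, since $X^\ve$ is constant on $[0,\ve)$ while $H^\ve$ moves there by a distance of order $\ve$. The correction cannot be omitted for $T$ of order $1/\ve$: when $\bar B=0$ the process $H^\ve(t/\ve)$ has drift $b$, and $H_0^\ve(t/\ve)$ has none. The next theorem shows that the time range in (\ref{mainest}) is also exact.

\begin{theorem}\label{sharp}
There is a system with $d=2$, $x=0$ and i.i.d. bounded $\xi(n)$, satisfying (S) and (\ref{ell}), with the following property. If $\ve T_\ve/\log(1/\ve)\to\infty$, then for any couplings of $X^\ve$ and $H^\ve$,
\[
\liminf_{\ve\to0}P\Big\{\sup_{0\le t\le T_\ve}|X^\ve(t)-H^\ve(t)|\ge\ve^{-1/2}\Big\}\ge\frac12.
\]
\end{theorem}

Theorem \ref{main} immediately gives a transfer principle.

\begin{corollary}\label{transfer}
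Under the conditions of Theorem \ref{main} let $T_\ve=o(\ve^{-1}\log(1/\ve))$. Let $\Phi_\ve$ be measurable maps from paths on $[0,T_\ve]$ to a separable metric space, with Lipschitz constants $O(\ve^{-a})$, $a<1$, in the supremum norm. Then the Prokhorov distance between the laws of $\Phi_\ve(X^\ve)$ and $\Phi_\ve(H^\ve)$ tends to zero.
\end{corollary}

For instance, if $I$ is a Lipschitz first integral of the averaged flow, then $I(X^\ve(t/\ve))$ and $I(H^\ve(t/\ve))$ have the same weak limits. Thus limit theorems such as those in \cite[Chapter 8]{FW} hold for the deterministic systems (E) whenever they hold for (\ref{has}), with no separate analysis near separatrices.

For bounded $T$ the construction gives the following result. In the case (E) it confirms the conjecture from \cite[Remark 2.3]{Ki} for smooth expanding maps satisfying (\ref{ell}).

\begin{theorem}\label{moments}
Under the conditions of Theorem \ref{main} fix $T,\kappa>0$. For small $\ve$ there are couplings such that for every $p\ge1$,
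\begin{gather*}
E\sup_{t\le T}|X^\ve(t)-H_0^\ve(t)|^p\le C_p\ve^{p(1-\kappa)},\\
E\sup_{t\le T}|\ve^{-1/2}(X^\ve(t)-\bar X(t))-G(t)|^p\le C_p\ve^{p(\frac12-\kappa)}.
\end{gather*}
\end{theorem}

\begin{remark}
Our assumptions on smoothness, mixing and nondegeneracy are stronger than those of \cite{Ki}. We do not treat continuous time or fully coupled Axiom A maps.
\end{remark}

\subsection{An invariance principle}
Put $r=20\lceil\log^2(1/\ve)\rceil$. We write $Y=O_*(a)$ if for every $p\ge1$ there is $C$ with $\|Y\|_p\le Cr^Ca$, uniformly in $x$, in small $\ve$ and in the time indices.

Consider processes $x_n=x_n^\ve$ with $x_0=x$, adapted to filtrations $\cG_n=\cG^\ve_n$. Write $E_n=E(\cdot|\cG_n)$ and define $w_n$ by
\[
x_{n+1}=x_n+\ve\bar B(x_n)+\ve w_n.
\]
We call $x_n$ \emph{admissible} for $(\bar B,b,A)$ if the following holds for $0\le n\le\ve^{-3}$.
\begin{itemize}
\item[(A1)] $w_n=O_*(1)$.
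\item[(A2)] $E_nw_{n+r}=\ve b(x_n)+O_*(\ve^{3/2})$.
\item[(A3)] For any fixed $k,K\ge2$ and all $j_1,\dots,j_k\in[r,Kr]$,
\[
E_n(w_{n+j_1}\otimes\dots\otimes w_{n+j_k})=\mu(x_n;j_1,\dots,j_k)+O_*(\ve).
\]
\end{itemize}
Here $\mu(y;\cdot)$ are the mixed moments of a centered stationary sequence depending on $y\in\bbR^d$, with $\sum_j\mu(y;0,j)=A(y)$. Writing $D$ for the diameter of $\{j_1,\dots,j_k\}$, we require that $|\mu|+|\nabla_y\mu|\le C_k(1+D)$ for each $k$, and that $|\mu|\le C\theta^D$ for $k=2,3$.

\begin{theorem}\label{inv}
Let $\bar B,b,A$ be bounded with all derivatives and satisfy (\ref{ell}). Let $x_n$ and $x_n'$ be admissible for $(\bar B,b,A)$, possibly with different $\mu$, and let $\kappa>0$. For small $\ve$ and any $T$ they can be coupled so that $P\{\max_{n\le T/\ve}|x_n-x_n'|>\ve^{1-\kappa}\}$ is bounded by the right hand side of (\ref{mainest}). For fixed $T$ they can be coupled so that this probability is $O(\ve^D)$ for every $D$.
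\end{theorem}

\begin{proposition}\label{adm}
Under the conditions of Theorem \ref{main} the process $H^\ve(n\ve)$ is admissible for $(\bar B,b,A)$. So is a process $x_n=X^\ve(n\ve)+O_*(\ve^5)$ defined on an extension of the probability space.
\end{proposition}

\section{Auxiliary estimates}\label{sec3}
\subsection{General lemmas}
We denote the total variation distance by $\|P-Q\|$ and the squared Hellinger distance by $\cH^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $\cH^2$ is convex and that $\|P-Q\|\le\cH(P,Q)$.

\begin{lemma}\label{gen}
(i) Let $Q=N(a,V)$ be a nondegenerate Gaussian law on $\bbR^d$, and let $Z$ have a law $P$ with $e^{-\delta}Q\le P\le e^\delta Q$, $\delta\le1/10$. Then there is a standard normal vector $\beta$, a measurable function of $(Z,P,Q)$, such that $|Z-a-V^{1/2}\beta|\le C\delta|V|^{1/2}$.

(ii) Let $P,Q$ be laws of a finite sequence, and let $P_k,Q_k$ be the conditional laws of its $k$-th term given the preceding ones. Suppose that $\cH^2(P_k,Q_k)\le\delta_k$ outside a set of $P$-probability $\delta_k'$, where $\delta_k$ are constants. Then $\|P-Q\|\le(\sum\delta_k)^{1/2}+\sum\delta_k'$.
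\end{lemma}
\begin{proof}
(i) We may take $Q=N(0,I)$. The density of each coordinate of $Z$ given the preceding ones is within a factor $e^{2\delta}$ of the standard normal density. Let $\beta$ consist of the successive conditional quantile transforms. If $Z_l\ge0$, then $|\log\bar\Phi(\beta_l)-\log\bar\Phi(Z_l)|\le2\delta$, where $\bar\Phi$ is the normal tail. In particular $\beta_l\ge-1$. Since $|(\log\bar\Phi)'|\ge c$ on $[-1,\infty)$, we get $|\beta_l-Z_l|\le C\delta$. The case $Z_l<0$ is symmetric.

(ii) Replace $P_k$ by $Q_k$ on the exceptional sets. This changes $P$ by at most $\sum\delta'_k$. For the new law, integrating out the terms from the last to the first gives $\int\sqrt{dP\,dQ}\ge1-\frac12\sum\delta_k$.
\end{proof}

Fix $\al\in(0,1/20]$ and a much smaller $\nu>0$. We write $\tO(a)$ for a quantity bounded by $\ve^{-C\nu}a$ for small $\ve$, where $C$ may depend on $\al$ but not on $\nu$. Only finitely many such constants will occur, and we choose $\nu$ so that $C\nu<\al/10$ for all of them. Powers of $r$ are $\tO(1)$.

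A random variable is \emph{negligible} if its $L^1$ norm is $O(\ve^D)$ for every $D$, uniformly in $x$ and in the time indices. An event is negligible if its indicator is. The letter $\om$ stands for any term bounded by a negligible variable which does not depend on the space variable $v$ introduced below.

Estimates for random variables are understood to hold outside a negligible event which does not depend on $v$. In this sense $O_*(a)$ implies $\tO(a)$, by Markov's inequality. We use only polynomially many such events, and the $L^2$ norms of the variables we integrate are bounded by powers of $1/\ve$. Hence taking a conditional expectation in such an estimate adds only a term $\om$.

For random probability measures we write $P\approx_\delta Q$ if there is a random probability measure $\tilde P$ with $e^{-\delta}Q\le\tilde P\le e^\delta Q$ and $\|P-\tilde P\|$ negligible.

\subsection{Blocks and linearization}
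Let $x_n$ be admissible. Put
\[
h=\ve^{\frac12-\al},\qquad m=\lceil\ve^{-6\al}\rceil,\qquad K=\lceil2/\al\rceil,
\]
and choose $N$ so that $N/m$ is a power of $2$ and $\frac\nu2\log\frac1\ve<\ve N\le\nu\log\frac1\ve$. Multiples of $m$ are called \emph{grid points}. A \emph{block} is an interval $[n_0,n_0+N]\subset[0,\ve^{-3}]$ with $n_0$ a multiple of $N$.

At grid points we consider the blurred positions
\[
Y_n=x_n+\sqrt\ve\,h\zeta_n.
\]
Here $\zeta_0=0$, and the other $\zeta_n$ are standard normal vectors independent of each other and of everything else. We include $\zeta_l$, $l\le n$, in $\cG_n$, which does not affect (A1)--(A3). Let $\cY_n\subset\cG_n$ be generated by $Y_l$, $l\le n$.

In a given block define
\begin{gather*}
\bar x_{n_0}=Y_{n_0},\quad\bar x_{n+1}=\bar x_n+\ve\bar B(\bar x_n),\qquad J_{n_0+N}=I,\quad J_n=J_{n+1}(I+\ve\nabla\bar B(\bar x_n)),\\
a_n=J_{n+1}A(\bar x_n)J_{n+1}^*,\qquad\Gamma_{ij}=\ve\sum_{i\le n<j}a_n.
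\end{gather*}
These are functions of $Y_{n_0}$. By the choice of $N$ and (\ref{ell}), we have $J_n^{\pm1}=\tO(1)$ and $\Gamma_{ij}^{\pm1}=\tO((\ve(j-i))^{\pm1})$. We use the coordinates
\[
z_n=\ve^{-1/2}J_n(x_n-\bar x_n),\qquad Z_n=\ve^{-1/2}J_n(Y_n-\bar x_n)=z_n+hJ_n\zeta_n,
\]
so that $Z_{n_0}=0$. Set also
\[
e_n=\sqrt\ve J_{n+1}w_n,\qquad\Theta_n(z)=\tfrac12J_{n+1}\nabla^2\bar B(\bar x_n)(J_n^{-1}z,J_n^{-1}z).
\]

\begin{lemma}\label{apriori}
Inside a block $z_n=\tO(1)$, $z_j-z_i=\tO(\sqrt{\ve(j-i)})$ for $i<j$, and
\begin{equation}\label{zrec}
z_{n+1}-z_n=e_n+\ve^{3/2}\Theta_n(z_n)+\tO(\ve^2).
\end{equation}
\end{lemma}
\begin{proof}
The variables $w_l-E_{l-r}w_l$, $l\ge r$, split into $r+1$ sequences of martingale differences. Burkholder's inequality, (A1) and (A2) give $\sum_{i\le l<j}w_l=\tO(\sqrt{j-i})$. By Gronwall's inequality $x_n-\bar x_n=\tO(\sqrt\ve)$. Taylor's formula for $\bar B$ now gives (\ref{zrec}). The bound on $z_j-z_i$ follows by summation by parts, since $J_{n+1}-J_n=\tO(\ve)$.
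\end{proof}

\subsection{Conditional densities estimates}
Fix grid points $i<j$ of a block, and put $i'=i+Kr<j$. Let $\gamma_\Sigma$ be the density of $N(0,\Sigma)$. For $i\le n\le j$ and $v\in\bbR^d$ set
\begin{gather*}
\Sigma_n=\Gamma_{nj}+h^2J_jJ_j^*,\qquad\la_n=(h^2+\ve(j-n))^{1/2},\\
u_n(z)=\gamma_{\Sigma_n}(v-z),\qquad f_n(v)=E_iu_n(z_n).
\end{gather*}
Then $f_j$ is the density of $Z_j$ given $\cG_i$, while $f_i(v)=\gamma_{\Sigma_i}(v-z_i)$. We have $\Sigma_n^{\pm1}=\tO(\la_n^{\pm2})$, $\la_n=\tO(1)$ and
\begin{equation}\label{sums}
\frac{\sqrt\ve}{\la_n}\le\ve^\al,\qquad\frac h{\la_i}\le\ve^{2\al},\qquad\sum_{i\le n<j}\frac\ve{\la_n^2}=\tO(1),\qquad\sum_{i\le n<j}\frac{\ve^{3/2}}{\la_n^3}\le2\ve^\al.
\end{equation}

If $|y'-y|\le\ve^{\al/2}\la_n$ and $|\Sigma'-\Sigma_n|\le\ve^{\al/2}\la_n^2$, then for each fixed $s$,
\begin{equation}\label{gb}
|\nabla^s\gamma_{\Sigma'}(y')|\le\tO(\la_n^{-s})\gamma_{\Sigma_n}(y)+\om.
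\end{equation}
Indeed, for $|\Sigma_n^{-1/2}y|\le\ve^{-\nu}$ this is read off from the formula for the Gaussian density, and otherwise the left hand side is negligible. Since $\partial_\Sigma\gamma_\Sigma=\frac12\nabla^2\gamma_\Sigma$, the bound (\ref{gb}) controls Taylor remainders both in $y$ and in $\Sigma$.

Denote contraction of tensors by a dot, and introduce the operator
\[
\cM_n=\big(J_{n+1}b(\bar x_n)+\Theta_n(z)\big)\cdot\nabla_z+\tfrac12a_n'(z)\cdot\nabla_z^2,
\]
where $a_n'(z)=J_{n+1}\big(\nabla A(\bar x_n)J_n^{-1}z\big)J_{n+1}^*$.

\begin{lemma}\label{step}
For $i'\le n<j$,
\begin{equation}\label{frec}
f_{n+1}-f_n=\sum_{k=3}^K\ve^{k/2}c_{k,n}\cdot(-\nabla)^kf_n+\ve^{3/2}E_i(\cM_nu_n)(z_n)+R_n,
\end{equation}
where $\nabla^sR_n=\tO(\ve^2\la_n^{-3-s})f_n+\om$ for $s\le2K^2$. The tensors $c_{k,n}=\tO(1)$ are functions of $Y_{n_0}$, and $c_{3,n}=J_{n+1}^{\otimes3}\varkappa_n$ with $|\varkappa_n|\le C$.
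\end{lemma}
\begin{proof}
All products of vectors below are symmetrized tensor products. For a polynomial $\pi$ in the $w_l$, let $\langle\pi\rangle_y$ be its mean computed with the moments $\mu(y;\cdot)$, and let $\langle\pi\rangle=\langle\pi\rangle_{\bar x_n}$. Put $D_k=\sum_{n-kr\le l<n}e_l$ and define
\[
\pi_1=e_n,\qquad\pi_k=\frac{e_n^k}{k!}-\sum_{l=1}^{k-1}(\pi_l-\langle\pi_l\rangle)\frac{(-D_l)^{k-l}}{(k-l)!}.
\]
Then $\pi_k$ is a polynomial in $w_l$, $n-(k-1)r\le l\le n$, with coefficients $\tO(\ve^{k/2})$. We have $\langle\pi_1\rangle=0$ and
\[
\pi_2=\tfrac12e_n^2+e_nD_1,\qquad\pi_3=\tfrac16e_n^3-\tfrac12e_nD_1^2+(\pi_2-\langle\pi_2\rangle)D_2.
\]
In these expressions $J_{l+1}=J_{n+1}+\tO(\ve)$. The exponential decay of the second and third moments therefore gives
\begin{equation}\label{pi23}
\langle\pi_2\rangle_y=\tfrac\ve2J_{n+1}A(y)J_{n+1}^*+\tO(\ve^2),\qquad\langle\pi_3\rangle=\ve^{3/2}J_{n+1}^{\otimes3}\varkappa_n+\tO(\ve^{5/2})
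\end{equation}
with $|\varkappa_n|\le C$.

Let $u=u_{n+1}$, and write $\simeq$ for equality up to $\tO(\ve^2\la_n^{-3})u_n(z_n)+\om$. By (\ref{gb}) and $(\sqrt\ve/\la_n)^K\le\ve^2$, terms $\tO(\ve^{k/2})\nabla^ku$ with $k>K$ can be dropped. Hence (\ref{zrec}) gives
\begin{multline*}
u(z_{n+1})-u(z_n)\simeq\ve^{3/2}\Theta_n(z_n)\cdot\nabla u(z_n)+\sum_{k=2}^K\langle\pi_k\rangle\cdot\nabla^ku(z_n)\\
+\sum_{k=1}^K(\pi_k-\langle\pi_k\rangle)\cdot\nabla^ku(z_n-D_k).
\end{multline*}
To check this, expand both sides at $z_n$. By the definition of $\pi_k$, the two sums together contribute $e_n^k/k!$ to the coefficient of $\nabla^ku(z_n)$.

By (\ref{zrec}), $z_n-D_k=z_{n-kr}+\tO(\ve^{3/2})$, so we may replace $z_n-D_k$ by $z_{n-kr}$. Since $n-kr\ge i$, under $E_i$ we may then replace $\pi_k$ by $E_{n-kr}\pi_k$. Now $x_{n-kr}=\bar x_n+\sqrt\ve J_n^{-1}z_n+\tO(\ve)$, and so (A2), (A3) and (\ref{pi23}) yield
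\[
E_{n-kr}\pi_k-\langle\pi_k\rangle=
\begin{cases}
\ve^{3/2}J_{n+1}b(\bar x_n)+\tO(\ve^2),&k=1,\\
\frac12\ve^{3/2}a_n'(z_n)+\tO(\ve^2),&k=2,\\
\tO(\ve^{(k+1)/2}),&k\ge3.
\end{cases}
\]
The terms with $k\ge3$ are within the permitted error. In the other two we may move the argument of $\nabla^ku$ back to $z_n$, a distance $\tO(\sqrt\ve)$. Thus, up to $\tO(\ve^2\la_n^{-3})f_n+\om$,
\[
f_{n+1}=E_i\Big(\Big(1+\frac\ve2a_n\cdot\nabla^2+\sum_{k=3}^K\langle\pi_k\rangle\cdot\nabla^k+\ve^{3/2}\cM_n\Big)u_{n+1}\Big)(z_n).
\]

Finally, $\Sigma_{n+1}=\Sigma_n-\ve a_n$. By Taylor's formula in the covariance we may replace $u_{n+1}$ by $\sum_{l\le K}\frac1{l!}(-\frac\ve2a_n\cdot\nabla^2)^lu_n$, and simply by $u_n$ in the term with $\cM_n$. The terms $\pm\frac\ve2a_n\cdot\nabla^2u_n$ cancel, and the coefficient of order three is unchanged. Since $\nabla_zu_n=-\nabla_vu_n$, we obtain (\ref{frec}) with the bound for $s=0$. The same argument applies to $u=\nabla_v^su_{n+1}$ with the same coefficients, and by (\ref{gb}) every error acquires a factor $\tO(\la_n^{-s})$.
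\end{proof}

\begin{lemma}\label{llt}
For $i'\le n\le j$ and $s\le K$,
\begin{equation}\label{lltest}
\nabla^s(f_n-f_i)=\tO(\sqrt\ve\,\la_i^{-1}\la_n^{-s})f_i+\om.
\end{equation}
Moreover,
\begin{equation}\label{close}
P(Z_j\in\cdot\,|\cG_i)\approx_\delta N(Z_i,\Gamma_{ij})\quad\text{with}\quad\delta=\tO\big(h/\sqrt{\ve(j-i)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Put $\vartheta=\sqrt\ve/\la_i$, so that $\sqrt\ve=\tO(\vartheta)$. For $n=i'$ and all $s\le2K^2$, (\ref{lltest}) follows from (\ref{gb}), because $z_{i'}-z_i=\tO(\sqrt\ve)$ and $\Sigma_{i'}-\Sigma_i=\tO(\ve)$. Also by (\ref{gb}),
\begin{equation}\label{crude}
\nabla^sf_n=\tO(\la_n^{-s})f_n+\om,\qquad\nabla^s_vE_i(\cM_nu_n)(z_n)=\tO(\la_n^{-2-s})f_n+\om.
\end{equation}
Hence (\ref{frec}) gives $|f_{n+1}-f_n|\le\tO(\ve^{3/2}\la_n^{-3})f_n+\om$, and so $f_n\le2f_i+\om$ by (\ref{sums}).

We now prove by induction on $l=0,\dots,K$ that
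\begin{equation}\label{ind}
\nabla^s(f_n-f_i)=\tO\big((\vartheta+\ve^{l\al})\la_n^{-s}\big)f_i+\om,\qquad s\le2K^2-lK,\quad i'\le n\le j.
\end{equation}
The case $l=0$ follows from (\ref{crude}). Assume (\ref{ind}) for $l$. Apply $\nabla^s$ to (\ref{frec}), sum over $i'\le n'<n$, and use $\la_i\ge\la_{n'}\ge\la_n$ together with (\ref{sums}). In the sum over $k$ write $f_{n'}=f_i+(f_{n'}-f_i)$. Up to $\om$, the contributions are as follows.
\begin{itemize}
\item The terms with $\cM_{n'}$ and $R_{n'}$ give $\tO(\sqrt\ve\la_n^{-s})f_i$.
\item The terms with $f_i$ give $\tO(\vartheta^{k-2}\la_n^{-s})f_i$ with $k\ge3$, since there are at most $\vartheta^{-2}$ values of $n'$.
\item The terms with $f_{n'}-f_i$ give $\tO(\ve^\al(\vartheta+\ve^{l\al})\la_n^{-s})f_i$.
\end{itemize}
This proves (\ref{ind}) for $l+1$. The case $l=K$ gives (\ref{lltest}).

Since $Z_i-z_i=\tO(h)$ and $\Sigma_i-\Gamma_{ij}=\tO(h^2)$, we conclude that $|f_j-g|\le\delta g+\om$, where $g(v)=\gamma_{\Gamma_{ij}}(v-Z_i)$ and $\delta=\tO(h/\la_i)$. By Lemma \ref{apriori} both densities give negligible mass to $\{|v|>1/\ve\}$. Truncating $f_j$ to $[(1-\delta)g,(1+\delta)g]$ and normalizing gives (\ref{close}).
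\end{proof}

\section{Strong approximations}\label{sec4}
We call an object \emph{universal} if it is determined by $\bar B,b,A,\ve,\al$ and $\nu$, and so is the same for all admissible processes.

\subsection{The ends of the blocks}
\begin{lemma}\label{ends}
There is a universal Markov kernel $q$ on $\bbR^d$ such that for each block with $n_0>0$,
\[
\cH^2\big(P(Y_{n_0+N}\in\cdot\,|\cY_{n_0}),\,q(Y_{n_0},\cdot)\big)\le C\ve+\om.
\]
For $n_0=0$ the left hand side is $\tO(\ve)$.
\end{lemma}
\begin{proof}
Take $i=n_0$ and $j=n_0+N$, so that $\la_i\ge1$. Write $\Sigma=\Sigma_i$ and $\gamma=\gamma_\Sigma(v)$. We work on the ellipsoid $\mathcal E=\{|\Sigma^{-1/2}v|\le\ve^{-\nu}\}$. By (\ref{close}) the event $Z_j\notin\mathcal E$ is negligible.

\emph{Step 1: expansion of the density.} We have $\nabla_zu_n=-\nabla_vu_n$ and $zu_n=(v+\Sigma_n\nabla_v)u_n$. Therefore $E_i(\cM_nu_n)(z_n)=\mathcal D_nf_n$, where $\mathcal D_n$ is obtained from $\cM_n$ by replacing each term $p(z)\nabla_z^k$ by $(-\nabla_v)^kp(v+\Sigma_n\nabla_v)$. Define polynomials $\Pi$ and $\Xi$ by
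\[
\Pi\gamma=\ve\sum_{i\le n<j}\mathcal D_n\gamma,\qquad\Xi\gamma=-\ve\sum_{i'\le n<j}c_{3,n}\cdot\nabla^3\gamma.
\]
Their coefficients are $\tO(1)$ and $\int\Pi\gamma=0$. The polynomial $\Pi$ is a universal function of $Y_{n_0}$.

Sum (\ref{frec}) over $i'\le n<j$. On the right replace $f_n$ by $f_i$ using (\ref{lltest}), and then $f_i$ by $\gamma$ using $z_i=\tO(h)$. By (\ref{sums}) and $\Sigma_n=\tO(\la_n^2)$ the total error on $\mathcal E$ is $\tO(\ve^{\frac12+\al})\gamma+\om$. After this replacement the terms with $k\ge4$ sum to $\tO(\ve)\gamma$, and so do the terms of $\sqrt\ve\,\Pi\gamma$ with $n<i'$. Taylor's formula gives
\[
f_{i'}=\gamma\big(1+\Sigma^{-1}v\cdot E_iz_{i'}+\tO(h^2)\big)+\om.
\]
Taking the expectation given $\cY_i$, we find that on $\mathcal E$ the density of $Z_j$ given $\cY_i$ equals
\begin{equation}\label{edge}
\gamma\Big(1+\Sigma^{-1}v\cdot E(z_{i'}|\cY_i)+\sqrt\ve\,\Pi+\sqrt\ve\,\Xi+\tO(\ve^{\frac12+\al})\Big)+\om.
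\end{equation}

\emph{Step 2: the third order term is bounded by a constant.} Put $\phi_n=|\Sigma^{-1/2}J_{n+1}|$. The form of $c_{3,n}$ and the substitution $v=\Sigma^{1/2}v'$ give $\|\Xi\|_{L^2(\gamma)}\le C\ve\sum\phi_n^3$. By (\ref{ell}),
\[
\ve\sum_{i\le n<j}\phi_n^2\le C\operatorname{tr}(\Sigma^{-1/2}\Gamma_{ij}\Sigma^{-1/2})\le Cd.
\]
Since $\nabla\bar B$ is bounded, $\phi_n\le C\phi_{n'}$ whenever $|n-n'|\le1/\ve$. So the last bound implies $\max\phi_n\le C$, and therefore
\begin{equation}\label{skew}
\|\Xi\|_{L^2(\gamma)}\le C.
\end{equation}

\emph{Step 3: the initial shift.} By (\ref{zrec}),
\[
z_{i'}=-hJ_i\zeta_i+\sqrt\ve\sum_{i\le l<i'}J_{l+1}w_l+\tO(\ve^{3/2}).
\]
For $i=0$ this is $\tO(\sqrt\ve)$. For $i>0$ we claim that
\begin{equation}\label{shift}
E(z_{i'}|\cY_i)=\tO(\ve^{\frac12+\al}).
\end{equation}
The matrices above are $\cY_i$-measurable, and $\cY_i\subset\mathcal K=\cG_{i-m}\vee\sigma(Y_i)$. So it suffices to show that $E(\zeta_i|\mathcal K)=\tO(\ve^{2\al})$ and $E(w_l|\mathcal K)=\tO(\ve^\al)$ for $i\le l<i'$.

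For this we use the coordinates of the preceding block, in which $Z_i=z_i+h\zeta_i$. Let $p(v)=E_{i-m}\gamma_{h^2I}(v-z_i)$. By Bayes' formula, at $v=Z_i$,
\[
E(\zeta_i|\mathcal K)=-\frac{h\nabla p(v)}{p(v)},\qquad E(w_l|\mathcal K)=\frac{E_{i-m}\big(w_l\gamma_{h^2I}(v-z_i)\big)}{p(v)}.
\]
Applying (\ref{lltest}) to the pair $(i-m,i)$ with $s=0,1$ gives
\[
h\nabla p=\tO(h/\sqrt{\ve m})p+\om=\tO(\ve^{2\al})p+\om.
\]
Next, $\gamma_{h^2I}(v-z_{i-r})=(1+\tO(\ve^\al))\gamma_{h^2I}(v-z_i)+\om$ by (\ref{gb}), and $E_{i-r}w_l=\tO(\ve)$ by (A2). Hence the second numerator is $\tO(\ve^\al)p+\om$. The terms $\om/p(Z_i)$ do not matter: $\om$ can be taken $\cG_{i-m}$-measurable, and then $E(|\om|/p(Z_i);\,|Z_i|\le1/\ve)\le C\ve^{-d}E|\om|$. This proves (\ref{shift}).

\emph{Step 4: the kernel.} Let $q(Y_{n_0},\cdot)$ be the law of $\bar x_j+\sqrt\ve Z$, where $Z$ has density proportional to $\gamma(1+\sqrt\ve\,\Pi)\mathbf 1_{\mathcal E}$. The normalizing constant differs from $1$ negligibly. For $n_0>0$ the lemma follows from (\ref{edge})--(\ref{shift}), since $(\sqrt a-\sqrt{a'})^2\le\min((a-a')^2/a',\,|a-a'|)$. For $n_0=0$ we use $Ez_{i'}=\tO(\sqrt\ve)$ in place of (\ref{shift}).
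\end{proof}

\subsection{Inside the blocks}
Attach to each dyadic subinterval of each block an auxiliary uniform random variable. These variables are independent of each other and of everything else.

\begin{lemma}\label{inside}
For each block there is a standard normal vector $\beta$ of dimension $d(N/m-1)$ with the following properties.

(i) It is a function of $Y_n$, $n\le n_0+N$, and of the auxiliary variables of the block.

(ii) It is independent of the $\sigma$-algebra generated by $\cY_{n_0}$, $Y_{n_0+N}$ and the auxiliary variables of earlier blocks.

(iii) There are universal functions $\Psi_l$ such that
\[
x_{n_0+l}=\Psi_l(Y_{n_0},Y_{n_0+N},\beta)+\tO(\ve^{1-3\al}),\qquad0\le l\le N.
\]
\end{lemma}
\begin{proof}
We list the dyadic subintervals of length at least $2m$ in depth-first order: an interval, then all subintervals of its left half, then all subintervals of its right half. Starting from $\cY_{n_0}$ and $Y_{n_0+N}$, we reveal $Y$ at their midpoints in this order.

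Consider the moment when $I=[i,j]$ with midpoint $c$ is reached. The revealed data consist of $\cY_i$ and of $Z_{j_1},\dots,Z_{j_s}$, where $j=j_1<\dots<j_s$ are the right ends of the dyadic intervals containing $I$. Thus only $s\le\log_2N+1$ future values are known. All gaps in the sequence $i,c,j_1,\dots,j_s$ are at least $c-i$.

Apply (\ref{close}) to each consecutive pair of this sequence, with $\delta=\tO(h/\sqrt{\ve(c-i)})$. The relation persists when we condition only on $\cY_i$ and the earlier $Z$'s of the sequence, because the Gaussian law in (\ref{close}) is measurable with respect to these data. Composing the modified kernels $\tilde P$, we obtain
\[
P\big((Z_c,Z_{j_1},\dots,Z_{j_s})\in\cdot\,|\cY_i\big)\approx_{(s+1)\delta}Q.
\]
Here $Q$ is the law of a sequence which starts from $Z_i$ and has independent centered Gaussian increments with covariances $\Gamma_{ic},\Gamma_{cj_1},\dots$.

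Passing to the conditional laws given $Z_{j_1},\dots,Z_{j_s}$ at most doubles both the exponent $(s+1)\delta$ and the expected total variation error. So the law of $Z_c$ given the revealed data is $\approx_{2(s+1)\delta}$ to the Gaussian law with mean $Z_i+\Gamma_{ic}\Gamma_{ij}^{-1}(Z_j-Z_i)$ and covariance $V_I=(\Gamma_{ic}^{-1}+\Gamma_{cj}^{-1})^{-1}$.

Use the auxiliary variable of $I$ to couple $Z_c$ maximally with a vector having the modified law, and apply Lemma \ref{gen}(i). Since $|V_I|=\tO(\ve(c-i))$, we obtain
\begin{equation}\label{mid}
Z_c=Z_i+\Gamma_{ic}\Gamma_{ij}^{-1}(Z_j-Z_i)+V_I^{1/2}\beta_I+\rho_I,\qquad\rho_I=\tO(h).
\end{equation}
The vector $\beta_I$ is standard normal given the revealed data and the auxiliary variables used before. Hence $\beta=(\beta_I)$ is standard normal and satisfies (i) and (ii).

Let $\psi_I(n)$ equal $\Gamma_{in}\Gamma_{ic}^{-1}$ on $[i,c]$, equal $\Gamma_{nj}\Gamma_{cj}^{-1}$ on $[c,j]$, and vanish elsewhere. By (\ref{mid}) and induction on the dyadic level, at all grid points
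\begin{equation}\label{haar}
Z_n=\Gamma_{n_0,n}\Gamma_{n_0,n_0+N}^{-1}Z_{n_0+N}+\sum_I\psi_I(n)(V_I^{1/2}\beta_I+\rho_I).
\end{equation}
At most $\log_2N$ terms of the sum are nonzero, and $\psi_I=\tO(1)$. So omitting the $\rho_I$ changes (\ref{haar}) by $\tO(h)$. Also $z_n-Z_n=\tO(h)$, and between grid points $z_n$ varies by $\tO(\sqrt{\ve m})$ by Lemma \ref{apriori}. Since $x_n=\bar x_n+\sqrt\ve J_n^{-1}z_n$, we get (iii).
\end{proof}

\subsection{Proof of Theorem \ref{inv}}
Take $\al=\min(\kappa/4,1/20)$ and the same $\nu$ for both processes. We may assume $T\le\ve^{-3/2}$, since otherwise the bound is trivial. Let $k_*=\lceil T/(\ve N)\rceil$, let $\beta^{(k)}$ be the vector of Lemma \ref{inside} for the $k$-th block, and put
\[
S=(Y_N,\beta^{(1)},Y_{2N},\beta^{(2)},\dots,Y_{k_*N},\beta^{(k_*)}).
\]
Let $Q$ be the law under which $Y_{kN}$ is a Markov chain with kernel $q$ started at $x$, and the $\beta^{(k)}$ are standard normal vectors independent of each other and of the chain.

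By Lemma \ref{inside} the conditional law of $\beta^{(k)}$ given the preceding terms of $S$ is the same as under $Q$. The terms preceding $Y_{(k+1)N}$ are functions of $\cY_{kN}$ and of auxiliary variables, which are independent of all the $Y_n$. By convexity, the bound of Lemma \ref{ends} therefore holds also for the law of $Y_{(k+1)N}$ given these terms. Markov's inequality and Lemma \ref{gen}(ii) give
\[
\|P(S\in\cdot)-Q\|\le\big(\tO(\ve)+C\ve(k_*-1)\big)^{1/2}+\om\le C\sqrt{\frac{\ve T}{\nu\log(1/\ve)}}+\tO(\sqrt\ve).
\]

The sequence $S'$ built from $x_n'$ satisfies the same bound with the same $Q$. Couple $S$ and $S'$ maximally, and attach the two processes by their conditional laws given $S$ and $S'$ (see \cite[Lemma A1]{BP}). On $\{S=S'\}$, outside a negligible event, Lemma \ref{inside}(iii) gives $|x_n-x_n'|=\tO(\ve^{1-3\al})\le\ve^{1-\kappa}$ for all $n\le T/\ve$.

If $T$ is fixed, then $T\le\ve N$ for small $\ve$, and only the first block is needed. By (\ref{close}) and Lemma \ref{gen}(i), $Z_N=\Gamma_{0N}^{1/2}\beta^{(0)}+\tO(h)$ with a standard normal $\beta^{(0)}$ independent of $\beta^{(1)}$. By (\ref{haar}), outside a negligible event the whole path is then within $\tO(\ve^{1-3\al})$ of a universal function of $(x,\beta^{(0)},\beta^{(1)})$. We couple the two processes so that these normal vectors coincide. \qed

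\section{Admissibility}\label{sec5}
We prove Proposition \ref{adm}, writing $X_n=X^\ve(n\ve)$.

\subsection{The diffusion}
Let $x_n=H^\ve(n\ve)$ with the Brownian filtration. For $0\le t\le\ve$ the increment $H^\ve(n\ve+t)-x_n$ is $O_*(\ve)$ and has conditional mean $t\bar B(x_n)+O(\ve^2)$. Substituting this into (\ref{has}), we obtain
\[
w_n=\sigma(x_n)\frac{W((n+1)\ve)-W(n\ve)}{\sqrt\ve}+O_*(\ve),\qquad E_nw_n=\ve b(x_n)+O(\ve^2).
\]
Since $x_{n+j}-x_n=O_*(\ve)$ for $j\le Kr$, conditions (A1)--(A3) hold with $\mu(y;\cdot)$ the moments of an i.i.d. $N(0,A(y))$ sequence.

\subsection{Stationary fast motions}
Put $s=r/10$, $\cG_n=\cF_{-\infty,n+s}$ and $x_n=E_nX_n$. Replace each $\xi(j)$, $j<n$, by its conditional expectation given $\cF_{j-k,j+k}$ with $k=n+s-j$. This turns $X_n$ into a $\cG_n$-measurable variable and changes it in $L^1$ by at most
\[
C\ve\sum_{j<n}e^{C\ve(n-j)}\theta^{n+s-j}\le C\theta^s.
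\]
Since $|X_n-x|\le C\ve n$, all moments of $X_n-x_n$ are negligible. The same is then true of $w_n-\hat B(X_n,\xi(n))$, and (A1) follows.

Let $\phi_y=\phi(y,\xi(j_1),\dots,\xi(j_k))$, where $\phi$ is bounded and Lipschitz and all $j_a\ge n+3s$. By (S), $E|E_n\phi_y-E\phi_y|\le C\theta^s$ for each $y$. Using nets of mesh $\ve^D$ with arbitrary $D$, we see that
\begin{equation}\label{dec}
\sup_{|y-x|\le\ve^{-3}}|E_n\phi_y-E\phi_y|\quad\text{is negligible.}
\end{equation}
Since $w_{n+j}=\hat B(x_n,\xi(n+j))+O_*(\ve)$ for $j\le Kr$, this gives (A3) with $\mu(y;\cdot)$ the moments of $\hat B(y,\xi(\cdot))$. These moments and their $y$-derivatives are bounded. Those of orders two and three decay exponentially by (S), applied at the largest gap.

For $j=n+r$ Taylor's formula gives
\[
w_j=\hat B(x_n,\xi(j))+\ve\sum_{n\le l<j}\nabla_x\hat B(x_n,\xi(j))B(x_n,\xi(l))+O_*(\ve^2).
\]
Apply (\ref{dec}) to the first term and to the terms with $l\ge n+5s$. Since $E\hat B=0$ and $E\nabla_x\hat B=0$, they contribute $\ve b(x_n)$ to $E_nw_j$, up to a negligible error. For $l<n+5s$ the factor $B(x_n,\xi(l))$ differs negligibly from a $\cG_{n+5s}$-measurable one. So (\ref{dec}) at time $n+5s$ shows that these terms contribute negligibly. This proves (A2).

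\subsection{Fully coupled fast motions}\label{coupled}
Let $\chi_n$, $n\ge1$, be i.i.d. vectors with density proportional to $\exp(-\sqrt{1+|v|^2})$, independent of $\xi(0)$. Put $x_0=x$, $x_n=X_n+\ve^5\chi_n$ and $\cG_n=\sigma(x_1,\dots,x_n)$. Then $w_n=\hat B(X_n,\xi(n))+O_*(\ve^4)$, which gives (A1).

\emph{Regularity of the conditional laws.} All $X_j$ and $\xi(j)$ are smooth functions of $\xi(0)$. Suppose that locally $X_j=g(\xi(j))$. Then $\xi(j+1)=\Phi(\xi(j))$ and $X_{j+1}=g^+(\xi(j+1))$, where
\[
\Phi(y)=F_{g(y)}y,\qquad g^+=(g+\ve B(g,\cdot))\circ\Phi^{-1}.
\]
As long as the derivatives of $g$ of orders $1,\dots,k$ are small, $\Phi^{-1}$ is a uniform contraction with bounded derivatives up to order $k$. The chain rule then gives
\[
\|D^kg^+\|\le\theta\|D^kg\|+C\ve+C\max_{1\le k'<k}\|D^{k'}g\|.
\]
Starting from $g\equiv x$, we obtain by induction that $\|D^kg\|\le C\ve$ for $1\le k\le10$ and all $j$.

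Thus $\xi(0)\mapsto\xi(j)$ is a covering map. Consider an inverse branch $\psi$ over a ball of small fixed radius. On it $X_l$ and $\xi(l)$, $l\le j$, are functions of $y=\xi(j)$ whose derivatives of orders $1,\dots,10$ are $O(\ve\theta^{j-l})$ and $O(\theta^{j-l})$, respectively.

Conditioning on $\cG_n$ multiplies the density of $\xi(0)$ by a constant times
\[
\prod_{1\le l\le n}\exp\big(-\sqrt{1+\ve^{-10}|x_l-X_l|^2}\big).
\]
Let $p_\psi(y)$ be the contribution of the branch $\psi$ to the conditional density of $\xi(j)$. The derivatives of $\log p_\psi$ of orders $1,\dots,9$ are bounded by $C+C\ve^{-45}\theta^{j-n}$, and hence by a constant when $j\ge n+r/4$.

\emph{Evolution equations.} Let $n+r/4\le j\le n+Kr$. From now on $\cL,\varrho,B$ and the objects in (\ref{bE}) are evaluated at the point $x_n$. Put
\[
\Delta_j=X_j-x_n,\qquad\delta=\ve r+(E_n|\Delta_n|^2)^{1/2}=O_*(\ve).
\]
Let $p_j=\sum_\psi p_\psi$ and $q_j=\sum_\psi\Delta_jp_\psi$ be the densities of $P(\xi(j)\in dy|\cG_n)$ and $E_n(\Delta_j;\,\xi(j)\in dy)$. The bounds on the derivatives give, for each ball and $l=0,1,2$,
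\begin{equation}\label{branch}
\sum_\psi\|\Delta_j\|_{C^9}^l\|p_\psi\|_{C^9}\le CE_n(|\Delta_j|+\ve)^l\le C\delta^l.
\end{equation}
In particular $\|p_j\|_{C^3}\le C$ and $\|q_j\|_{C^3}\le C\delta$. We claim that, with errors in $C^2$,
\begin{equation}\label{pq}
p_{j+1}=\cL p_j+\sum_a(\partial_a\cL)q_j^a+O(\delta^2),\qquad q_{j+1}=\cL(q_j+\ve Bp_j)+O(\delta^2).
\end{equation}

To see this, localize by a partition of unity and push $p_\psi$ forward by the expanding maps $y\mapsto F_{x_n+t\Delta_j(y)}y$, $0\le t\le1$. Summed over the branches, the images equal $\cL p_j$ at $t=0$ and $p_{j+1}$ at $t=1$. Pairing with a test function shows that the $t$-derivative at $0$ is $\sum_a(\partial_a\cL)(\Delta_j^ap_\psi)$. The second $t$-derivative has $C^2$ norm at most $C\|\Delta_j\|^2_{C^9}\|p_\psi\|_{C^9}$. So the first formula follows from (\ref{branch}). The second follows in the same way, with one derivative in $t$, from the density $(\Delta_j+\ve B(X_j,y))p_\psi$.

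\emph{Proof of (A2).} We solve (\ref{pq}) in three stages of length $r/4$. Each time we apply (\ref{gap}) to functions with zero integral. First, $p_j=\varrho+O(\delta)$ in $C^2$ for $j\ge n+r/2$.

Next, put $\bar q_j=\int q_j$. For such $j$ we have $\bar q_{j+1}=\bar q_j+\ve\bar B+O(\delta^2)$ and
\[
q_{j+1}-\bar q_{j+1}\varrho=\cL(q_j-\bar q_j\varrho+\ve\hat B\varrho)+O(\delta^2).
\]
Hence $q_j^a=\bar q_j^a\varrho+\ve\tau_a+O(\delta^2)$ in $C^2$ for $j\ge n+3r/4$.

Finally, put $\tilde p_j=p_j-\varrho-\sum_a\bar q_j^a\partial_a\varrho$. Since $\partial_a\varrho=\cL\partial_a\varrho+(\partial_a\cL)\varrho$, we have in $C^1$
\[
\tilde p_{j+1}=\cL\tilde p_j+\ve\sum_a\big((\partial_a\cL)\tau_a-\bar B_a\partial_a\varrho\big)+O(\delta^2).
\]
So $\tilde p_j=\ve\varrho^{(1)}+O(\delta^2)$ for $j=n+r$. For this $j$,
\begin{align*}
E_n\hat B(X_j,\xi(j))&=\int\hat Bp_j+\sum_a\int q_j^a\partial_a\hat B+O(\delta^2)\\
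&=\ve b+\sum_a\bar q_j^a\,\partial_a\!\int\hat B\varrho+O(\delta^2).
\end{align*}
As $\int\hat B\varrho$ vanishes identically in $x$, this is (A2).

\emph{Proof of (A3).} Let $n+r\le j_1\le\dots\le j_k\le n+Kr$. The product of the factors $\hat B(X_{j_a},\xi(j_a))$ with $j_a\le j$ has bounded derivatives on each branch at time $j$. Weight $p_\psi$ by this product and use the same interpolation in $t$. Up to an error $O(\delta)$ in $L^1$, each step applies $\cL$ and each new factor multiplies by $\hat B$. Starting from $p_{j_1}=\varrho+O(\delta)$, we find that the conditional moment equals
\[
\int\hat B\,\cL^{j_k-j_{k-1}}\big(\hat B\cdots\cL^{j_2-j_1}(\hat B\varrho)\big)+O(r\delta),
\]
coordinate by coordinate. The integral is a moment $\mu$ of the stationary sequence generated by $F_{x_n}$. The required bounds on $\mu$ and $\nabla\mu$ follow from (\ref{gap}) and the product rule. This proves Proposition \ref{adm}. \qed

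\subsection{Completing the proofs of Theorems \ref{main} and \ref{moments}}
The oscillation of $H^\ve$ on $[n\ve,(n+1)\ve]$ is $O_*(\ve)$. So (\ref{mainest}) follows from Proposition \ref{adm} and Theorem \ref{inv} with $\kappa/2$, after we attach $\xi$ and $W$ by their conditional laws. The drifts in (\ref{has0}) and (\ref{has}) differ by $O(\ve)$. By Girsanov's theorem and (\ref{ell}), the relative entropy of the two laws on $[0,T]$ is at most $C\ve T$. Pinsker's inequality now gives the assertion about $H^\ve_0$.

For fixed $T$ use the last part of Theorem \ref{inv}. On $[0,T]$ the suprema of $|X^\ve-x|$ and $|H^\ve-x|$ have bounded moments, so the exceptional event contributes negligibly. With a common $W$, the Burkholder and Gronwall inequalities show that $\sup_{t\le T}|H^\ve-H_0^\ve|$ and $\sup_{t\le T}|H_0^\ve-\bar X-\sqrt\ve G|$ are $O(\ve)$ in every $L^p$. The latter estimate is (2.12) of \cite{Ki}. This proves Theorem \ref{moments}. \qed

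\section{Sharpness of the time range}\label{sec6}
The example is modelled on noisy heteroclinic networks (cf. \cite{Ba}). Once in a time of order $\ell=\log(1/\ve)$ the slow motion falls off an unstable equilibrium, and skewness of the noise biases the direction by $\sqrt\ve$.

\subsection{The example}
Let $V$ be a smooth odd function with $V(q+1)=-V(q)$, $V>0$ on $(0,1)$ and $V(q)=q$ for $|q|\le1/4$. Put $s_0=0$ and $s_{k+1}=s_k+100\log(k+2)$. Let $a$ be a smooth function with bounded derivatives such that $|a|\le1$ and $a=(-1)^k$ on $[s_k+1,s_{k+1}-1]$.

Let $\xi(n)$ be i.i.d. with two independent bounded coordinates of mean $0$ and variance $1$. Assume that $\xi_2$ has a bounded density and $E\xi_2^3<0$. On the range of $\xi$ put
\[
B((s,q),\xi)=(1+\xi_1,\ a(s)V(q)+\xi_2).
\]
Then $A=I$ and $b=0$. Equation (\ref{has}) with $x=0$ is invariant under $q\mapsto-q$, and so
\begin{equation}\label{sym}
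P\{H^\ve_2(t)\le0\}\ge1/2\quad\text{for all }t.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}
Put $T=\min(T_\ve,\ve^{-5/4})$ and write $X^\ve(n\ve)=(S_n,q_n)$. By (\ref{sym}) it suffices to show that $q_{[T/\ve]}\ge\ve^{-1/2}$ with probability tending to one.

We condition on the sequence $S_n$, which is independent of the $\xi_2(n)$. Discarding a negligible event, we assume that $|S_j-S_i-\ve(j-i)|\le1$ whenever $0\le\ve(j-i)\le\ell^2$ and $j\le\ve^{-3}$. Let $n_k$ be the first $n$ with $S_n\ge s_k$, and put $t_k=n_k-[4\ell/\ve]$. We consider the cycles $[t_k,t_{k+1}]$ with $k_0=\lceil\ve^{-1/4}\rceil\le k\le\ve^{-5/4}$. For these $25\ell\le s_{k+1}-s_k\le126\ell$.

On the $k$-th cycle define $c_{n_k}=1$ and $c_n=c_{n+1}(1+\ve(-1)^ka(S_n))$. Then $c_n\asymp e^{-\ve|n-n_k|}$. Put
\[
U_k=\ve\sum_{t_k\le n<t_{k+1}}c_{n+1}\xi_2(n).
\]
These variables are independent. We have $\sum c_n^p\asymp1/\ve$ for $p=2,3,4$, and at least $1/\ve$ of the weights are bounded below. The characteristic function of $\xi_2$ is square integrable, and its modulus is bounded away from $1$ outside any neighborhood of $0$. So the usual Fourier proof of the Edgeworth expansion \cite[Chapter XVI]{Fe} applies uniformly. It shows that $U_k/\sqrt\ve$ has a uniformly bounded density and that
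\begin{equation}\label{bias}
P\{U_k>0\}=\frac12-\frac{E\xi_2^3\,\sum c_n^3}{6\sqrt{2\pi}\,(\sum c_n^2)^{3/2}}+O(\ve)\ge\frac12+c\sqrt\ve.
\end{equation}

In particular $P\{|U_k|<\ve^2\}=O(\ve^{3/2})$. Together with the Hoeffding and Gronwall inequalities this shows that, with probability tending to one, the following holds on all cycles.
\begin{itemize}
\item[(a)] $\ve^2\le|U_k|\le\ve^{1/3}$.
\item[(b)] For $n\le n_k$ the part of the sum $U_k$ before $n$ is at most $\ve^{1/3}c_n$ in absolute value. For $n\ge n_k$ the same is true of the part from $n$ on.
\item[(c)] On each unit interval of slow time where $a(S_n)=(-1)^k$, the process $q_n$ stays within $\ve^{1/3}$ of the solution of $\dot q=(-1)^kV(q)$ with the same starting point.
\end{itemize}

Suppose that $|q_{t_k}-l|\le1/8$ for an integer $l\equiv k\pmod2$. As long as $|q_n-l|\le1/4$ we have
\begin{equation}\label{lin}
c_{n+1}(q_{n+1}-l)=c_n(q_n-l)+\ve c_{n+1}\xi_2(n).
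\end{equation}
By (b) the process stays in this neighborhood up to time $n_k$. After that, until it leaves,
\[
q_n-l=c_n^{-1}(U_k+O(\ve^4))+O(\ve^{1/3}).
\]
By (a) it leaves on the side of $\operatorname{sign}U_k$, at a time $n$ with $\ell/4\le\ve(n-n_k)\le3\ell$. By (c) it then reaches the $1/8$-neighborhood of the stable point $l+\operatorname{sign}U_k$ in bounded slow time, and stays there until $t_{k+1}$. So our supposition holds for $k+1$, with $l+\operatorname{sign}U_k$ in place of $l$.

The supposition holds for $k=k_0+1$ with probability tending to one. Indeed, $a(S_n)=(-1)^{k_0}$ during the slow time $20\ell$ preceding $t_{k_0+1}$. By (\ref{lin}), staying within $1/4$ of an unstable integer for the first $3\ell$ of this time forces a weighted sum like $U_k$ into a given interval of length $O(\ve^3)$. This has probability $o(1)$, and otherwise (c) applies.

The motion before $t_{k_0+1}$ and in the last incomplete cycle changes $q$ by $O(\ve^{-1/4}\ell)$. The number $L$ of complete cycles between $t_{k_0+1}$ and $T/\ve$ satisfies $L\asymp T/\ell$, and so $\ve L\to\infty$. By (\ref{bias}) the sum of their signs has mean at least $2cL\sqrt\ve$ and variance at most $L$. By Chebyshev's inequality it exceeds $cL\sqrt\ve$ with probability $1-O(1/(\ve L))$. Since $L\sqrt\ve\gg\ve^{-1/2}$, the theorem follows. \qed

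\end{document}
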